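# Blow-up in pattern formation with a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the onset of a stationary pattern in a system with a conserved density, the Ginzburg–Landau equation is coupled, with strength $\mu$, to a large-scale mode of diffusivity $\sigma$. The long-time behaviour of these amplitude equations is analysed for initial data of arbitrary size. All solutions exist for all time if and only if $\mu\le\sigma$, both in a periodic domain and on the whole line. For $\mu>\sigma$, every spatially periodic solution either converges to a steady state or blows up in finite time. Blow-up occurs exactly when the mean energy density falls below $-2/3$, and this constant is optimal. Beyond the saddle–node bifurcation of the modulated patterns, the data that blow up form an open and dense set, while below it they do not. On the line, a necessary and sufficient local condition for blow-up is obtained. For every $\mu>\sigma$, any periodic or localised state can then be made to blow up by an arbitrarily small disturbance of compact support.

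## 1. Introduction

A conserved quantity relaxes slowly on large scales, and so it takes part in the dynamics of a pattern near onset. For a stationary bifurcation in one dimension, with a conserved quantity that is even under reflection, Matthews and Cox (2000) obtained the amplitude equations

$$A_T=A+A_{XX}-A|A|^2-AB,\tag{1.1}$$

$$B_T=\sigma B_{XX}+\mu(|A|^2)_{XX}.\tag{1.2}$$

Here $A$ is the complex amplitude of the pattern, $B$ is the real large-scale mode and $\sigma>0$. The equations govern magnetoconvection and several fixed-flux convection problems, and they also describe secondary instabilities of cellular patterns (Coullet and Iooss 1990). We write $\kappa=\mu/\sigma$.

Matthews and Cox showed that all rolls are unstable to long waves when $\kappa>1$. In a domain of period $L>2\pi$ the instability is supercritical and produces stable modulated patterns, which end in a saddle–node bifurcation at $\kappa=\kappa_d(L)$. Their simulations indicated blow-up beyond that point.

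Later analysis has concentrated on steady states and their neighbourhoods. Norbury, Wei and Winter (2002, 2007) proved the stability of spikes and classified the stable real steady states for every $L$, and Vega (2005) gave instability criteria for states of non-constant amplitude. Sukhtayev (2016) confirmed the stability boundary of rolls in a model partial differential equation, and Hilder, de Rijk and Schneider (2022) studied their nonlinear stability. Approximation theorems go back to Häcker, Schneider and Zimmermann (2011).

The closest result for general initial data is that of Gauss *et al.* (2024). They prove global existence and find an absorbing ball in a periodic domain, under a condition that here reads $\kappa<1$, and they leave global existence on the line open. For $\kappa>1$, to our knowledge, no solution has been proved to blow up and the fate of general solutions has not been determined.

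In this paper we prove that blow-up is possible precisely when $\kappa>1$. We characterise the solutions that blow up, and show that in a periodic domain all others converge to steady states. We also show that $\kappa_d(L)$ is the threshold at which blow-up becomes generic. No symmetry or smallness of the data is assumed.

In §2 we derive the energy identities and settle the case $\kappa\le1$. The main new ingredient is an inequality proved in §3. It is applied to periodic domains in §4, and generic initial data are considered in §5. The whole line is treated in §6, and §7 discusses the results.

## 2. Derivation of the energy identities

In this section we fix the class of solutions, give a criterion for their continuation and derive the identities used later.

### 2.1. Formulation

Set

$$\beta=\kappa-1,\qquad N=|A|^2,\qquad P=B+\kappa N,\qquad B=\Phi_X .$$

Then (1.1)–(1.2) may be written

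$$A_T=A_{XX}+(1+\beta N-P)A,\qquad \Phi_T=\sigma P_X .\tag{2.1}$$

For $u=(A,\Phi)$ this is the semilinear system $u_T=\mathcal Du_{XX}+g(u)$, with $\mathcal D=\mathrm{diag}(1,\sigma)$ and $g=(A-NA-A\Phi_X,\ \mu N_X)$.

Two settings are considered. In a *periodic domain*, $u\in H^1$ has period $L$ and $\langle\Phi\rangle=0$, where $\langle\cdot\rangle$ is the spatial mean. Thus $\langle B\rangle=0$, as in Matthews and Cox (2000). On the *line*, the initial values $A_0,B_0$ are bounded together with all their derivatives, and $\Phi_0$ is any antiderivative of $B_0$.

Standard theory (Henry 1981) gives a unique solution on a maximal interval $0\le T<T_*$. It is smooth for $T>0$ and depends smoothly on the data. If $T_*<\infty$ then $|A|+|u_X|$ becomes unbounded, and we say that the solution *blows up*. Otherwise it is *global*. A periodic solution, restarted at any positive time, is also a solution on the line.

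An integral without limits denotes $\int_0^L f\,dX$ in the periodic case, and

$$\int f=\int_{-\infty}^{\infty}f\,\omega\,dX,\qquad \omega=e^{-\eta|X-X_0|},\quad\eta>0,$$

on the line. In both cases $\int f_X=-\int\zeta f$, where $\zeta=0$ in a periodic domain and $\zeta=\omega_X/\omega$ on the line. We write

$$\|f\|^2=\int|f|^2,\qquad M=\|A\|^2,\qquad G=\|A_X\|^2 .$$

A dot denotes $d/dT$. Positive constants $C$ and $c$ depend only on $\sigma$ and $\mu$ unless otherwise stated.

### 2.2. Continuation of solutions

Consider a solution on the line such that

$$\int_{\xi}^{\xi+1}\big[N+(\Phi-\Phi_0)^2\big]dX\le b^2\quad\text{for all }\xi\text{ and all }T<T_1 .\tag{2.2}$$

Let $\lambda(T)$ be the supremum of $\max(1,\|A\|_\infty,\|u_X\|_\infty^{1/2})$ up to time $T$, so that $|g|\le C\lambda^3$. Duhamel's formula from time $T-\tau$, with $0<\tau\le\min(1,T)$, gives

$$\|A\|_\infty\le C(b\tau^{-1/4}+\tau\lambda^3),\qquad 
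\|u_X\|_\infty\le\|B_0\|_\infty+C(b\tau^{-3/4}+\tau^{1/2}\lambda^3).$$

The local theory gives $\lambda\le2\lambda(0)$ up to a time $\tau_0$ determined by $\lambda(0)$. Consider a later time at which the supremum defining $\lambda$ is attained. Either $\lambda^{-12/5}>\tau_0$, or we may take $\tau=\lambda^{-12/5}$. In the second case $\lambda\le C'\lambda^{9/10}$, with $C'$ depending also on $b$ and $\lambda(0)$.

Hence *under (2.2), $\lambda$ is bounded for $T<T_1$ by a constant depending only on $b$, $\lambda(0)$, $\sigma$ and $\mu$.*

### 2.3. Global existence for $\mu\le\sigma$

Take $\eta=1$. Let $\nu=1/|\mu|$ if $\mu\ne0$, and $\nu=1/\sigma$ if $\mu=0$. From (2.1),

$$\tfrac12\frac{d}{dT}\big(M+\nu\|\Phi\|^2\big)=M-G-\int\big[N^2+(1+\nu\mu)NB+\nu\sigma B^2\big]-\int\zeta\big(\mathrm{Re}\,\bar AA_X+\nu\sigma\Phi P\big).$$

The quadratic form in square brackets is positive definite for $\kappa<1$, since then $(1+\nu\mu)^2<4\nu\sigma$. For $\kappa=1$ it equals $P^2$. In either case it is at least $cP^2$, so by Young's inequality the right-hand side is at most $C(M+\nu\|\Phi\|^2)$.

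Choose $\Phi_0(X_0)=0$, which does not affect $\Phi-\Phi_0$. The initial value of $M+\nu\|\Phi\|^2$ is then bounded independently of $X_0$, and (2.2) follows on every bounded time interval.

*For $\mu\le\sigma$, every solution is global, both on the line and in a periodic domain.*

### 2.4. Identities for $\mu>\sigma$

From now on $\beta>0$. Define

$$\mathcal E=\int\Big(|A_X|^2-N-\tfrac12\beta N^2+\frac{P^2}{2\kappa}\Big),\qquad I=M+\frac{\|\Phi\|^2}{\mu},\tag{2.3}$$

and let $(\cdot,\cdot)_*$ be the real inner product with norm $\|u\|_*^2=2\|A\|^2+\|\Phi\|^2/\mu$. In a periodic domain, (2.1) is the gradient flow of the energy $\mathcal E$ in this inner product. The variational structure is not new, and it underlies the stability analysis of Norbury *et al.* (2002, 2007).

With $D=\|u_T\|_*^2$, integration by parts gives

$$\dot{\mathcal E}=-D-\int\zeta\big(2\,\mathrm{Re}\,\bar A_XA_T+P\Phi_T/\kappa\big),\tag{2.4}$$

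$$\dot I=-4\mathcal E+2G-2M-\int\zeta\big(2\,\mathrm{Re}\,\bar A_XA+2P\Phi/\kappa\big).\tag{2.5}$$

Let $\Lambda u=(A,2\Phi)$. Then $\dot I=(\Lambda u,u_T)_*$, and $\|\Lambda u\|_*^2=4I-2M$ lies between $2I$ and $4I$. For $\gamma>0$ put

$$\Delta=\|u_T-\gamma\Lambda u\|_*^2=D-2\gamma\dot I+\gamma^2(4I-2M),\qquad R=G+\gamma M+\Delta/\gamma .$$

Eliminating $D$ from (2.4) and then using (2.5), we obtain

$$\begin{aligned}-(\dot{\mathcal E}+\gamma\dot I)={}&-4\gamma(\mathcal E+\gamma I)+\Delta+2\gamma G+2\gamma(\gamma-1)M\\&+\int\zeta\big[2\,\mathrm{Re}\,\bar A_X(A_T-\gamma A)+P(\Phi_T-2\gamma\Phi)/\kappa\big].\end{aligned}\tag{2.6}$$

Also $\dot I$ differs from $\gamma(4I-2M)$ by at most $2(I\Delta)^{1/2}\le2\gamma I+\Delta/(2\gamma)$, so

$$-\tfrac12R\le\dot I\le6\gamma I+\tfrac12R.\tag{2.7}$$

When $\mathcal E<0$ we may choose $\gamma=-\mathcal E/I$, a nonlinear version of the quotient used in logarithmic convexity arguments (Agmon and Nirenberg 1967). The left-hand side of (2.6) is then $I\dot\gamma$, and the first term on the right vanishes.

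Discarding the positive terms would show at best that $\gamma$ does not decrease, which is compatible with exponential growth. The system is thus exactly borderline for the concavity method of Levine (1973). To prove blow-up we need a lower bound on $R$.

## 3. An inequality for the pattern amplitude

In this section we show that, at each instant,

$$\|N\|^2+\|P\|^2\le C_0(R+M),\tag{3.1}$$

where $C_0$ depends only on $\sigma$ and $\mu$. This holds for all $\gamma>0$ in a periodic domain, and for $\gamma\ge\sigma\eta^2/2$ on the line.

The idea is that if $R$ were small, the solution would be close at most points to one of the two states $N=0$ and $\beta N=P$. An approximate first integral prevents switching between these states, while the equation for $\Phi$ prevents the second state from filling a long interval.

### 3.1. Rescaling

Let $\ell^2=\sigma/(2\gamma)$. Throughout §3 we measure $X$ in units of $\ell$, $A$ and $\Phi$ in units of $\ell^{-1}$, and $N$ and $P$ in units of $\ell^{-2}$. Then $|\zeta|\le1$, and still $P=\Phi_X+\kappa N$. With $\alpha=\ell^2$, define

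$$f=A_{XX}+(\alpha+\beta N-P)A,\qquad\varepsilon=P_X-\Phi,$$

$$S=\int\big(|A_X|^2+(1+\alpha)N+|f|^2+\varepsilon^2\big).$$

In the original variables, (2.1) shows that

$$\ell^{-3}S=G+(\ell^{-2}+1)M+\ell^2\|A_T\|^2+\ell^2\sigma^{-2}\|\Phi_T-2\gamma\Phi\|^2\le C(R+M),$$

where we have used $\|A_T\|^2\le\Delta+2\gamma^2M$. The left-hand side of (3.1) scales by the same factor, so it suffices to prove $\|N\|^2+\|P\|^2\le CS$ in the new variables.

Let $\Gamma=\frac12e^{-|X|}$ and set $V=\kappa\,\Gamma*N$, the convolution being over the whole line. Then

$$V-V_{XX}=\kappa N,\qquad|V_X|\le V.\tag{3.2}$$

Since $P-P_{XX}=\kappa N-\varepsilon_X$, the remainder $r=P-V$ satisfies $r=-\Gamma_X*\varepsilon$ and $r_X=\varepsilon-\Gamma*\varepsilon$. The weight obeys $\omega(X)\le e^{|X-X'|}\omega(X')$, so Young's convolution inequality gives

$$\|V\|\le2\kappa\|N\|,\qquad\|r\|\le2\|\varepsilon\|,\qquad\|r_X\|\le3\|\varepsilon\|.\tag{3.3}$$

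It therefore remains to show that $\|N\|^2\le CS$. We may assume $A\not\equiv0$, so that $V>0$.

### 3.2. Two states and an approximate first integral

Write $U=\beta N$ and

$$t=\frac UV,\qquad h=\frac{U-V}{U+V},\qquad d=\frac{U(U-V)^2}{U+V}=V^2\,\frac{t(t-1)^2}{t+1}.$$

By the definition of $f$, we have $A_{XX}+(U-V)A=f+(r-\alpha)A$. Multiplying by $h\bar A$ and integrating the real part gives

$$\frac1\beta\int d=\int h\big[\mathrm{Re}\,\bar Af+(r-\alpha)N+|A_X|^2\big]+\int(h_X+\zeta h)\,\mathrm{Re}\,\bar AA_X .$$

Here $|h|\le1$ and $h_X=2(U_XV-UV_X)/(U+V)^2$. From (3.2) and $4UV\le(U+V)^2$,

$$|h_X||A||A_X|\le|A_X|^2+\tfrac12|A||A_X| .$$

Together with (3.3), this yields $\int d\le C(S+S^{1/2}\|N\|)$.

Next consider

$$Z=|A_X|^2+(\alpha-P)N+\tfrac12\beta N^2+\frac{V^2-V_X^2}{2\kappa}.$$

The first three terms have derivative $2\,\mathrm{Re}\,\bar A_Xf-P_XN$, and by (3.2) the last has derivative $V_XN$. Thus

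$$Z_X=2\,\mathrm{Re}\,\bar A_Xf-r_XN .$$

It follows that the density $\rho=d+|A_X|^2+(\alpha+|r|)N+|Z_X|$ satisfies

$$\int\rho\le C\big(S+S^{1/2}\|N\|\big).\tag{3.4}$$

Moreover $|Z-Z_0|\le\rho$ pointwise, where

$$Z_0=\frac{V^2(t^2-2t)}{2\beta}+\frac{V^2-V_X^2}{2\kappa}.\tag{3.5}$$

### 3.3. Estimate on an interval

Let $J=[\xi,\xi+w]$ with $w=\pi\beta^{1/2}$, periodic functions being extended to the line. Put $v=\min_JV$ and $\rho_J=\int_J\rho\,dX$. By (3.2), $v\le V\le e^wv$ on $J$. Set $\theta=e^{-2w}/(8\kappa)$ and divide $J$ into the sets

$$J_0=\{t\le\theta\},\qquad J_1=\{|t-1|\le\theta\},\qquad J_2=J\setminus(J_0\cup J_1).$$

The expression for $d$ in terms of $t$ shows that

$$U^2\le6\rho\ \text{ on }J_0,\qquad U^2+V^2\le C\rho\ \text{ on }J_2 .\tag{3.6}$$

On $J_1$ we have $U^2\le4e^{2w}v^2$, so we need a bound on $v^2|J_1|$.

First, (3.2) and (3.5) give

$$Z_0\ge-\frac{\theta V^2}{\beta}\ge-\frac{v^2}{8\beta\kappa}\quad\text{on }J_0,$$

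$$Z_0\le V^2\Big(\frac{\theta^2}{2\beta}-\frac1{2\beta\kappa}\Big)\le-\frac{v^2}{4\beta\kappa}\quad\text{on }J_1 .$$

Since $Z$ varies by at most $\rho_J$ on $J$, any points $X'\in J_0$ and $X''\in J_1$ satisfy

$$\frac{v^2}{8\beta\kappa}\le\rho(X')+\rho(X'')+\rho_J .$$

Integration over $J_0\times J_1$ yields

$$v^2|J_0||J_1|\le8\beta\kappa(w+w^2)\rho_J .\tag{3.7}$$

Second, (3.2) can be written $V_{XX}+V/\beta=(\kappa/\beta)(V-U)$. Multiply by $\sin[(X-\xi)/\beta^{1/2}]$, which is non-negative on $J$, and integrate by parts twice:

$$\frac{2v}{\beta^{1/2}}\le\frac{V(\xi)+V(\xi+w)}{\beta^{1/2}}\le\frac\kappa\beta\,e^wv\,\big(|J_0|+|J_2|+\theta w\big).$$

As $e^w\theta w\le\beta^{1/2}/\kappa$, we find $|J_0|+|J_2|\ge e^{-w}\beta^{1/2}/\kappa$. So at least one of $|J_0|$ and $|J_2|$ is bounded below by a constant. In the first case (3.7) gives $v^2|J_1|\le C\rho_J$. In the second case (3.6) gives $v^2\le C\rho_J$. Either way,

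$$\int_JU^2\,dX\le C\rho_J .$$

Now integrate over $\xi$, either across one period or against $\omega(\xi)$, which varies by at most a factor $e^w$ on $J$. With (3.4), the result is $\|N\|^2\le C(S+S^{1/2}\|N\|)$. Hence $\|N\|^2\le CS$, and (3.1) is proved.

## 4. Behaviour in a periodic domain

In this section $\zeta=0$, so $\dot{\mathcal E}=-D\le0$. We treat in turn the cases in which $\mathcal E$ is unbounded and bounded below, and then find an explicit threshold that separates them.

### 4.1. Blow-up in finite time

Suppose $\mathcal E<0$. This persists in time and forces $A\not\equiv0$, so $\gamma=-\mathcal E/I$ is finite while the solution exists. By (2.6) and (3.1),

$$I\dot\gamma\ge\gamma(R-2M)\ge\gamma\big(\|N\|^2/C_0-3M\big).$$

Now $M\le L^{1/2}\|N\|$, and

$$-\mathcal E\le M+\tfrac12\beta\|N\|^2\le\tfrac12L+\tfrac12\kappa\|N\|^2 .\tag{4.1}$$

There is therefore a constant $C_1$ such that $\|N\|^2/C_0-3M\ge-c\,\mathcal E=c\gamma I$ whenever $\mathcal E\le-C_1L$. From that time on,

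$$\dot\gamma\ge c\gamma^2 .\tag{4.2}$$

The solution must then blow up within a further time $1/(c\gamma)$.

### 4.2. Convergence to a steady state

Suppose instead that $\mathcal E$ is bounded below, so that $\int_0^{T_*}D\,dT<\infty$. As Cazenave and Lions (1984) did for scalar equations, we deduce that the solution is bounded. In this subsection constants may depend also on $L$ and the data.

Let $Y=1+G+\|N\|^2+\|P\|^2$. Poincaré's inequality gives $\|\Phi\|\le C(\|N\|+\|P\|)$, and so $I\le CY$. Also $M\le CY^{1/2}$. Apply (3.1), using $\Delta/\gamma\le2D/\gamma+8\gamma I$, with a fixed $\gamma$ so small that the term in $\|\Phi\|^2$ can be absorbed on the left. This gives

$$\|N\|^2+\|P\|^2\le C(G+M+D).$$

From (2.5) and $|\dot I|\le2(ID)^{1/2}$,

$$G\le(ID)^{1/2}+2\mathcal E(0)+M .$$

Hence $Y\le C(1+D+(YD)^{1/2}+Y^{1/2})$, and so $Y\le C(1+D)$.

It follows that $I+|\dot I|\le C(1+D)$. The integral of this quantity over time intervals of length at most one is uniformly bounded, so $I$ is bounded on $[0,T_*)$. By §2.2 the solution is global and bounded, and parabolic smoothing bounds all its derivatives for $T\ge1$.

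We now use the theorem of Simon (1983). It concerns the $L^2$ gradient flow, on a compact manifold, of an integral whose integrand is analytic in $(u,\nabla u)$ and uniformly convex in $\nabla u$. It implies that any global solution which is bounded, together with all its derivatives, converges to a single critical point. The energy (2.3) has this form, so $u$ converges to a steady state.

### 4.3. The energy threshold

In a steady state $P$ is constant. With $n=\langle N\rangle$ we have $P=\kappa n$, and

$$A_{XX}-\Omega A+\beta NA=0,\tag{4.3}$$

where $\Omega=\kappa n-1$. The quantity $\mathcal H=|A_X|^2-\Omega N+\frac12\beta N^2$ is constant. Let $p=\langle|A_X|^2\rangle$. Multiplying (4.3) by $\bar A$ and averaging gives $p=\beta\langle N^2\rangle-\Omega n$, and averaging $\mathcal H$ then gives

$$3p=\Omega n+2\mathcal H .\tag{4.4}$$

We claim that $2\mathcal H\ge-\beta n^2$. This needs proof only if $\mathcal H<0$, in which case $N$ has no zeros. From (4.3) and $N_X^2\le4N|A_X|^2$,

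$$(\ln N)_{XX}\ge-2\mathcal H/N-\beta N .$$

The claim follows on averaging, since $\langle1/N\rangle\ge1/n$.

Thus $3p\ge n(n-1)$. By (2.5), a steady state has $2\mathcal E=G-M$, and so

$$\frac{\mathcal E}{L}=\frac{p-n}{2}\ge\frac{n(n-4)}{6}\ge-\frac23 .\tag{4.5}$$

We have now established the following.

*For $\mu>\sigma$, every solution in a periodic domain either is global and converges to a steady state, or blows up in finite time with $\mathcal E\to-\infty$. It blows up if and only if*

$$\Big\langle|A_X|^2-|A|^2+\tfrac12|A|^4+B|A|^2+\frac{\sigma}{2\mu}B^2\Big\rangle<-\frac23\tag{4.6}$$

*at some time. In particular, the data that blow up form an open set in $H^1$.*

For comparison, the left-hand side of (4.6) equals $-\frac12$ for the rolls $A=1$, $B=0$. In a blow-up $A$ itself is unbounded, because $d\|\Phi\|^2/dT\le C\|N\|^2$ and so a bound on $A$ would bound $I$.

Data satisfying (4.6) exist for every $L$. For given $A$, the energy is least when $P$ is constant, and then

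$$\mathcal E=G-\tfrac12\beta\|N\|^2-M+\frac{\kappa M^2}{2L}.\tag{4.7}$$

Any large multiple of a profile with $\beta\langle N^2\rangle>\kappa\langle N\rangle^2$ therefore gives blow-up.

To see that the constant in (4.6) is optimal, consider the single-humped solutions of (4.3),

$$A=\Big(\frac2\beta\Big)^{1/2}\frac{2K}{L}\,\mathrm{dn}\Big(\frac{2KX}{L}\,\Big|\,m\Big),\qquad\Omega=\frac{4(2-m)K^2}{L^2},\qquad M=\frac{8KE}{\beta L}.\tag{4.8}$$

Here $K(m)$ and $E(m)$ are the complete elliptic integrals. These are the modulated patterns of Matthews and Cox (2000) when $\Omega=\kappa n-1$, that is, when

$$\frac{\kappa}{\kappa-1}=\Theta(m)\equiv\frac{L^2+4(2-m)K^2}{8KE}.\tag{4.9}$$

Take $L=2K$ and let $m\to1$. Then $\kappa\to1$, $\Omega\to1$ and $n\to2$. These solutions have $-\beta n^2\le2\mathcal H<0$, so $\mathcal H\to0$. By (4.4), $p\to\frac23$ and $\mathcal E/L\to-\frac23$. No larger constant in (4.6) is therefore valid for all $\kappa>1$ and all $L$.

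## 5. Beyond the saddle–node bifurcation

We next determine when blow-up is typical. The standard inequalities $(2-m)K\ge2E$ and $E\le\pi/2$ give $\Theta>1$ and $\Theta\ge L/\pi$. Also $\Theta\to\infty$ as $m\to1$. We may thus define $\kappa_d(L)>1$ by

$$\frac{\kappa_d}{\kappa_d-1}=\min_{0\le m<1}\Theta(m).\tag{5.1}$$

This is the largest value of $\kappa$ on the branch (4.9), including its end point $m=0$. For $L>2\pi$ it is the saddle–node value found by Matthews and Cox, who give the approximation $\kappa_d\approx L/(L-2)$ for large $L$. Note that

$$\kappa>\kappa_d(L)\quad\text{whenever}\quad L>\pi\kappa/(\kappa-1).\tag{5.2}$$

### 5.1. Instability of the steady states

The argument here is of the kind used by Norbury *et al.* (2007) and Vega (2005). We include it because all complex steady states must be covered.

Let $A\not\equiv0$ be an $L$-periodic solution of (4.3), for some real $\Omega$. Suppose that

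$$Q(a)\equiv\int\big[|a_X|^2+(\Omega-\beta N)|a|^2-2\beta(\mathrm{Re}\,\bar Aa)^2\big]\ge0\quad\text{whenever}\quad\mathrm{Re}\int\bar Aa=0.\tag{5.3}$$

The operator $-\partial_X^2+\Omega-\beta N$ annihilates $A$. An eigenfunction with a negative eigenvalue would be orthogonal to $A$ and would violate (5.3). So zero is the lowest eigenvalue, and $A>0$ after a constant change of phase.

For real $a$, $Q$ is the quadratic form of $-\partial_X^2+\Omega-3\beta A^2$. By (5.3) this operator has at most one negative eigenvalue. If $A$ is constant, this requires $\beta N\le2\pi^2/L^2$. Otherwise $A$ is a dn function with some number $j$ of humps, and $A_X$ is a null eigenfunction with $2j$ zeros. The oscillation theorem for Hill's equation (Magnus and Winkler 1966) then gives at least $2j-1$ negative eigenvalues, so $j=1$.

Thus *(5.3) implies that $A$ is either a constant with $\beta N\le2\pi^2/L^2$, or is given by (4.8) up to translation and phase.*

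For a steady state, the first alternative has $N=1$ and is equivalent to $\kappa/\beta\ge\Theta(0)$, while the second requires (4.9). Both are impossible if $\kappa>\kappa_d$. Every non-zero steady state then admits a function $a$ that violates (5.3).

Perturb such a state by $(a,\phi)$, where $\phi_X=-2\kappa\,\mathrm{Re}\,\bar Aa$, which has zero mean. The second-order change in $\mathcal E$ is exactly $Q(a)<0$. For the zero state, the perturbation $(1,0)$ lowers $\mathcal E$ at second order. Hence *for $\kappa>\kappa_d$ every steady state is linearly unstable.*

### 5.2. Generic blow-up

Let $\kappa>\kappa_d$. We combine §4 with a cone estimate and backward uniqueness, as is customary for stable sets (Henry 1981).

The linearisation about a steady state is $v_T=-\mathcal Lv$, where $\mathcal L$ is self-adjoint for $(\cdot,\cdot)_*$ and has compact resolvent. Let $\Pi\neq0$ be the projection onto its negative eigenspace, and let $-\lambda_0$ be the negative eigenvalue closest to zero.

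If two solutions lie in a closed $H^1$ ball about the steady state, their difference satisfies $\|v_T+\mathcal Lv\|_*\le\delta\|v\|_{H^1}$, where $\delta$ tends to zero with the radius. The form $q(v)=\|\Pi v\|_*^2-\|v-\Pi v\|_*^2$ then obeys

$$\dot q\ge2(|\mathcal L|v,v)_*-2\delta\|v\|_{H^1}\|v\|_* .$$

While $q>0$ we have $\|v\|_*^2\le2(|\mathcal L|v,v)_*/\lambda_0$. By Gårding's inequality, $\|v\|_{H^1}^2$ is then also bounded by a fixed multiple of $(|\mathcal L|v,v)_*$. For a small enough ball it follows that $\dot q\ge\lambda_0q$ whenever $q>0$. Two solutions that remain in the ball for ever must therefore have $q\le0$.

Countably many such balls $\mathcal B_i$ have interiors covering all the steady states. Suppose that some non-empty open set of data in $H^k$, $k\ge1$, gives only global solutions. Each of these converges, by §4, so the open set is covered by the relatively closed sets

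$$\{u_0:\ u(T)\in\mathcal B_i\text{ for all }T\ge j\},\qquad i,j=1,2,\dots$$

By Baire's theorem one of these has an interior point $u_0$, which we may take to be smooth. Apply the inequality $q\le0$ to the solutions starting from $u_0$ and $u_0+\epsilon v_0$, divide by $\epsilon^2$ and let $\epsilon\to0$. We find that $q(v(j))\le0$ for every solution $v$ of the equation linearised about $u(T)$ with $v(0)\in H^k$.

These values $v(j)$ are, however, dense in $L^2$. Indeed, let $y$ be orthogonal to all of them, and solve the adjoint equation backwards from $z(j)=y$. Since $(z,v)_*$ is constant, $z(0)=0$. In the reversed time $\tau=j-T$ we have $\|z_\tau-\mathcal Dz_{XX}\|_*\le C'\|z\|_{H^1}$ for some $C'$. A solution of such an inequality that vanishes at its final time vanishes identically (Bardos and Tartar 1973), so $y=0$.

Since $q$ is positive on a non-empty open subset of $L^2$, this is a contradiction.

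*For $\kappa>\kappa_d(L)$, the data that blow up in finite time are open and dense in $H^k$, for every $k\ge1$.*

### 5.3. Behaviour below the threshold

Now let $1<\kappa<\kappa_d$, and let $W(M)$ be the minimum of $\mathcal E$ for given $M$. By (4.7) it is found by minimising $G-\frac12\beta\|N\|^2$, a problem studied by Gustafson, Le Coz and Tsai (2017). The inequality $\|N\|^2\le M^2/L+2M^{3/2}G^{1/2}$ shows that a minimiser exists, and that $W$ is bounded below on bounded intervals.

A minimiser satisfies (4.3) and (5.3), with $\Omega$ a Lagrange multiplier. For $M>2\pi^2/(\beta L)$ it must therefore be of the form (4.8). The parameter $m$ is determined by $M$, because

$$\frac{d(KE)}{dm}=\frac{E^2-(1-m)K^2}{2m(1-m)}>0 .$$

The sign follows from the Cauchy–Schwarz inequality, since $E/K$ is the mean of $\mathrm{dn}^2$ and $\mathrm{dn}(x)\,\mathrm{dn}(x+K)=(1-m)^{1/2}$. Differentiating (4.7) along the family (4.8) and using (4.3), we obtain

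$$\frac{dW}{dM}=-\Omega-1+\frac{\kappa M}{L}=\frac{8KE}{L^2}\Big(\frac\kappa\beta-\Theta(m)\Big).$$

By (5.1) this is positive for some $m\in(0,1)$. So there are values $M_1<M_2$ with $W(M_1)<W(M_2)$. The set $\{M<M_2,\ \mathcal E<W(M_2)\}$ is open, non-empty and forward invariant, and $\mathcal E$ is bounded below on it.

*For $1<\kappa<\kappa_d(L)$, a non-empty open set of data gives global, convergent solutions.* The threshold in §5.2 is thus sharp.

## 6. Behaviour on the whole line

In this section the data need be neither periodic nor decaying. We first characterise blow-up, and then consider small disturbances.

### 6.1. A local criterion

Let $\gamma\ge2$ and $\eta\le2\sigma^{-1/2}$. Then $M\le R/2$, and (3.1) gives $\|N\|^2+\|P\|^2\le CR$. The last integral in (2.6) is at most $C\eta(\Delta R)^{1/2}\le C\eta\gamma R$ in magnitude, while

$$\Delta+2\gamma G+2\gamma(\gamma-1)M\ge\gamma R .$$

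We may therefore fix $\eta$, depending only on $\sigma$ and $\mu$, so small that

$$-(\dot{\mathcal E}+\gamma\dot I)\ge-4\gamma(\mathcal E+\gamma I)+\tfrac12\gamma R\qquad\text{for all }\gamma\ge2.\tag{6.1}$$

Suppose that $\mathcal E+2I<0$ at some time, and take $\gamma=-\mathcal E/I>2$. Then $I\dot\gamma\ge\frac12\gamma R$, so $\gamma$ increases. By (2.7), $\gamma I=-\mathcal E$ does not decrease, so $I$ stays positive and $\gamma$ stays finite while the solution exists. Since $\gamma I\le M+\frac12\beta\|N\|^2\le CR$, we again obtain (4.2), and the solution blows up.

Conversely, suppose that $F=\mathcal E+2I\ge0$ at all times and for every $X_0$, with $\Phi_0(X_0)=0$. Taking $\gamma=2$ in (6.1) gives $\dot F\le8F-R$, whence

$$\int_0^{T_*}e^{-8T}R\,dT\le F(0).$$

By (2.7), $I(T)\le e^{12T}(I(0)+F(0))$. The initial values are bounded in terms of $\lambda(0)$, uniformly in $X_0$, so §2.2 applies and the solution is global. This proves the following.

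*For $\mu>\sigma$, a solution on the line blows up in finite time if and only if*

$$\int_{-\infty}^\infty e^{-\eta|X-X_0|}\Big(|A_X|^2+|A|^2+\tfrac12|A|^4+B|A|^2+\frac{\sigma}{2\mu}B^2+\frac{2}{\mu}\Phi^2\Big)dX<0\tag{6.2}$$

*at some time, for some $X_0$ and some antiderivative $\Phi$ of $B$. For a global solution, $\lambda(T)$ is bounded in terms of $T$, $\lambda(0)$, $\sigma$ and $\mu$ alone.*

### 6.2. Disturbances of compact support

The last bound shows that global existence survives local limits. Let a sequence of data, bounded in every $C^k$, give global solutions and converge locally uniformly. The solutions and their derivatives are uniformly bounded on each finite time interval. A subsequence therefore converges to a global solution with the limiting data.

Now consider data $(A_0,B_0)$ for which some sequence of translates converges locally uniformly to a periodic pair $(A_p,B_p)$ with $\langle B_p\rangle=0$. This class includes the rolls, the modulated patterns, all data that decay at infinity, and fronts joining any of these.

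Choose a multiple $L$ of the period that satisfies (5.2). By §5.2 there is a smooth $L$-periodic pair $(a,\phi)$, as small as we wish in any given $C^k$ norm, such that the data $(A_p+a,\,B_p+\phi_X)$ blow up.

Let $\chi$ be smooth, of compact support and equal to one near the origin, and put $\chi_j=\chi(X/j)$. Add $(\chi_ja,\,(\chi_j\phi)_X)$ to the $j$th translate of $(A_0,B_0)$. The resulting data are bounded in every $C^k$ and converge locally to data that blow up. They cannot all give global solutions. Translating back, we reach the following conclusion.

*For every $\mu>\sigma$, any data in the above class can be made to blow up in finite time by a smooth disturbance of compact support. The disturbance may be arbitrarily small in any given $C^k$ norm, and it adds nothing to the integral of $B$.*

## 7. Discussion

The condition $\mu>\sigma$ was found by Matthews and Cox (2000) as the condition for all rolls to be linearly unstable. We have shown that it is also the exact condition for (1.1)–(1.2) to admit finite-time singularities. Global existence holds on the line and in the marginal case $\mu=\sigma$, neither of which is covered by Gauss *et al.* (2024), and it fails for every larger $\mu$.

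In a periodic domain, convergence and finite-time blow-up are the only possibilities when $\mu>\sigma$. There is no unbounded growth over an infinite time. The saddle–node value $\kappa_d(L)$, previously known as a feature of a branch of steady states, is also the point at which blow-up becomes generic. This proves the behaviour indicated by the simulations of Matthews and Cox.

The modulated patterns whose stability was established by Norbury *et al.* (2002, 2007) depend for their survival on the finite size of the domain. On the line, each of them can be driven to blow-up by an arbitrarily small localised disturbance, however close $\mu$ is to $\sigma$.

As an example, consider the model equation

$$w_t=-\partial_x^2\big[rw-(1+\partial_x^2)^2w-sw^2-w^3\big],$$

for which the coefficients computed by Matthews and Cox give $\kappa=36s^2/(27-2s^2)$. For $27/38<s^2<27/2$ the bifurcation to rolls is supercritical. Nevertheless, by (5.2), generic solutions of the amplitude equations blow up once $L>36\pi s^2/(38s^2-27)$. Such a singularity marks the failure of the weakly nonlinear scaling, and does not imply a singularity of the underlying equation.

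Several questions remain. We have not decided whether blow-up is generic at $\kappa=\kappa_d$, nor found the profile of the singularity. Our bounds for global solutions on the line are not uniform in time. Finally, the function $Z$ of §3 is special to one space dimension, so a different argument would be needed for two-dimensional patterns.
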